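\documentclass[aps,prb,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Scaling Laws and a Critical Loss Gradient for Non-Hermitian Edge Bursts under Nonuniform Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum walker on a lossy ladder can escape with anomalously high probability at an open end. For linearly growing loss, recent simulations found that this non-Hermitian edge burst (NHEB) survives at zero flux, where the skin effect is absent, and that the height of this quasi-NHEB hardly depends on the starting cell $x_0$. Here we derive the exact large-$x_0$ behavior of that ladder, with equal intercell hoppings, for general flux and nondecreasing unbounded loss rates $\gamma_x$. The controlling variable is $S=\sum_{x\le x_0}1/\gamma_x$. If $S$ stays bounded, all of the loss condenses at the edge. Otherwise the edge loss decays as $S^{-3/2}$ for the quasi-NHEB, as $S^{-1/2}$ for the hybrid NHEB, and exponentially in $S$ when no undamped wave runs toward the edge. For linear loss the quasi-NHEB therefore decays as $(\ln x_0)^{-3/2}$. We also prove that linear loss produces a burst precisely when its gradient exceeds an explicit threshold, which is finite at every flux. Neither the skin effect nor an undamped wave is required. For $\gamma_x\propto x^\nu$ with $0<\nu<1$, the quasi-NHEB obeys the bulk--edge relation $\alpha_e=\alpha_b-\nu$ in place of $\alpha_e=\alpha_b-1$.
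\end{abstract}

\maketitle

\section{Introduction}

Lattices with loss are described by non-Hermitian Hamiltonians, and they respond to boundaries in ways that closed systems do not~\cite{Ashida}. The best known example is the non-Hermitian skin effect (NHSE), in which an extensive number of eigenstates pile up at an edge~\cite{Yao}. A dynamical example is the non-Hermitian edge burst (NHEB): the escape probability of a walker released deep in the bulk has a peak at the boundary~\cite{Wang,Xue}. For uniform loss, Xue \emph{et al.}~\cite{Xue} traced the peak to the NHSE together with a closed imaginary gap. They showed that the bulk and edge losses decay with distance with exponents related by $\alpha_e=\alpha_b-1$. The effect has since been observed with photons~\cite{Xiao,Zhu}.

Less is known when the loss grows with position. Yuce and Ramezani~\cite{Yuce} found numerically that linear loss enhances the burst, and that for strong intracell hopping a burst appears at a large gradient but not at a small one. Ma, Lin, and Pi~\cite{Ma} associated the burst with dark waves, which avoid the lossy sites for any loss profile. Lin \emph{et al.}~\cite{Lin} analyzed the eigenstates with a slowly varying transfer matrix. Most recently, Yang, Li, and Li~\cite{Yang} varied the magnetic flux. At zero flux, where there is no NHSE, they found a broad boundary peak that is nearly independent of the starting point and named it the quasi-NHEB. One sign of the flux gave a stronger ``hybrid'' NHEB, and the other suppressed the peak. These findings on the burst under graded loss are numerical. Other recent work concerns finite uniform chains~\cite{LiuS}, impurities~\cite{LiuH}, and coupled nonreciprocal chains~\cite{Accretion}. To our knowledge, it has not been determined whether the quasi-NHEB survives at large distance, which scaling relation it obeys, or when a loss gradient produces a burst.

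We answer these three questions by computing the loss probability asymptotically, including its prefactor, its spatial profile, and the echoes from the far boundary. The edge loss has a nonzero limit if and only if the inverse loss rates are summable. Linear loss just fails this test, so its bursts decay logarithmically or algebraically. They nevertheless dominate the bulk loss above a critical gradient $\gamma_c$, which we determine. This holds even without any dark wave, and even for a flux that drives the skin modes of the uniform ladder to the opposite edge.

Section~\ref{sec:m} defines the model. Section~\ref{sec:f} describes how the flux controls the attenuation of left- and right-moving waves and proves three estimates. Section~\ref{sec:e} derives the edge loss. Section~\ref{sec:s} obtains the scaling relations and the critical gradient, and Sec.~\ref{sec:c} concludes.

\section{Model}
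\label{sec:m}

We study the ladder of Ref.~\cite{Yang}, with cells $x=1,\dots,L$, intracell hopping $t_1>0$, flux $\phi$ per triangle, and loss rate $\gamma_x$ on sublattice B. We take equal intercell hoppings, as in all simulations of Refs.~\cite{Yuce,Yang}, and use them as the energy unit: $t_2=t_3=1$. The Landau-gauge phases are removed by writing $\psi^A_x=a_x$ and $\psi^B_x=e^{-2i\phi x}b_x$. In terms of $p_x=a_x+e^{i\phi}b_x$ and $q_x=a_x+e^{-i\phi}b_x$, the equation $i\dot\psi=H\psi$ reads
\begin{equation}
\begin{aligned}
i\dot a_x&=t_1b_x+p_{x-1}+q_{x+1},\\
i\dot b_x&=t_1a_x+e^{i\phi}p_{x-1}+e^{-i\phi}q_{x+1}-i\gamma_xb_x,
\end{aligned}
\label{eq:model}
\end{equation}
with open boundaries $p_0=q_{L+1}=0$. The walker starts on site A of cell $x_0$ and escapes from cell $x$ with probability
\begin{equation}
P_x=2\gamma_x\int_0^\infty|b_x(t)|^2dt,\qquad \sum_xP_x\le1 .
\label{eq:P}
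\end{equation}
Reference~\cite{Yang} prints the intrachain hopping with a relative minus sign and omits the factor 2 in Eq.~\eqref{eq:P}. We use the Hermitian hopping and keep the factor. This is the form that gives the normalization stated there and reduces to the model of Refs.~\cite{Xue,Yuce} at $\phi=-\pi/2$.

The loss profile is any fixed sequence with $0<\gamma_1\le\gamma_2\le\cdots$ and $\gamma_x\to\infty$. Define
\begin{equation}
S_n=\sum_{x=1}^n\frac1{\gamma_x},\qquad S=S_{x_0}.
\end{equation}
All limits are taken as $x_0\to\infty$ with $(L-x_0)/\sqrt S\to\infty$. This includes both $L=2x_0$ and $L\gg x_0$. Throughout we exclude the borderline values $t_1=2$ and $t_1=2|\cos\phi|$. At $\phi=\pi/2$ we also assume that no $\gamma_x$ equals $2t_1$, since such a cell blocks all leftward propagation. The letter $C$ denotes constants independent of $x_0$ and $L$, and $X\asymp Y$ means that $X/Y$ stays between two positive constants.

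As in Ref.~\cite{Xue}, we pass to real frequencies. From now on $a_x$ and $b_x$ are the components of $(\omega-H)^{-1}|x_0,A\rangle$, and Plancherel's theorem gives $P_x=\int\frac{d\omega}{2\pi}\,2\gamma_x|b_x|^2$. Put $\delta_x=\delta_{x,x_0}$ and
\begin{equation}
\Delta=t_1+\omega\cos\phi,\qquad \tau=t_1+\omega e^{-i\phi},\qquad D_x=i\gamma_x+2\Delta e^{-i\phi}.
\end{equation}
Our assumptions ensure $D_x\ne0$. Subtracting $e^{-i\phi}$ times the stationary A equation from the B equation eliminates $q_{x+1}$ and leaves the recursion
\begin{equation}
\begin{aligned}
D_xb_x&=\tau q_x+2i\sin\phi\;p_{x-1}-e^{-i\phi}\delta_x,\\
p_x&=q_x+2i\sin\phi\;b_x,\\
q_{x+1}&=\omega q_x-p_{x-1}-\tau b_x-\delta_x .
\end{aligned}
\label{eq:rec}
\end{equation}
If we instead multiply the stationary equations by $\bar a_x$ and $\bar b_x$ and sum the imaginary parts, we obtain the leftward current
\begin{equation}
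J_n\equiv2\im(\bar p_nq_{n+1})=\sum_{x\le n}2\gamma_x|b_x|^2\qquad(n<x_0).
\label{eq:J}
\end{equation}
Thus $J_n$ is nonnegative and nondecreasing in $n$, and $\int J_n\,d\omega/2\pi=\sum_{x\le n}P_x\le1$.

\section{Flux Dependence of Wave Attenuation}
\label{sec:f}

Strong loss confines the motion to chain A, whose band is $\omega=2\cos k$. For $0<k<\pi$ let $z=e^{ik}$, $v=2\sin k$, and
\begin{equation}
f_\pm=t_1+2\cos(k\mp\phi),\qquad g_\pm=\frac{f_\pm}{\sqrt v},\qquad
\kappa_\pm=2g_\pm^2=\frac{f_\pm^2}{\sin k},\qquad \kappa=\kappa_++\kappa_- .
\end{equation}
Define left- and right-moving amplitudes by $\sqrt v\,p_x=l_x+r_x$ and $\sqrt v\,q_{x+1}=zl_x+\bar zr_x$, so that $J_x=|l_x|^2-|r_x|^2$. Since $f_\pm=\tau+2iz^{\mp1}\sin\phi$, Eq.~\eqref{eq:rec} becomes
\begin{equation}
\begin{aligned}
D_xb_x&=g_+zl_{x-1}+g_-\bar zr_{x-1}-e^{-i\phi}\delta_x,\\
l_x&=zl_{x-1}+ig_+b_x+iv^{-1/2}\delta_x,\\
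r_x&=\bar zr_{x-1}-ig_-b_x-iv^{-1/2}\delta_x .
\end{aligned}
\label{eq:lr}
\end{equation}
For $u_x=(l_x,r_x)^T$ this is $u_x=M_xu_{x-1}+\delta_x\sigma$, where $\sigma=iv^{-1/2}(1,-1)^T+O(1/\gamma_{x_0})$ and
\begin{equation}
M_x=\left[1+h_x\begin{pmatrix}g_+^2&g_+g_-\\-g_+g_-&-g_-^2\end{pmatrix}\right]
\begin{pmatrix}z&0\\0&\bar z\end{pmatrix},\qquad
h_x=\frac i{D_x}=\frac1{\gamma_x}+O(\gamma_x^{-2}).
\label{eq:M}
\end{equation}

Let $u^\circ_x=M_x\cdots M_1(1,-1)^T$ be the source-free solution with $p_0=0$, and let $w_x(k)=2\gamma_x|b_x^\circ|^2$ be its loss in cell $x$. The weight $w_x$ depends on the profile only through $\gamma_1,\dots,\gamma_x$. Equations~\eqref{eq:rec} and \eqref{eq:J} give
\begin{equation}
w_1=\frac{2\gamma_1v|\tau|^2}{|D_1|^2},\qquad
\sum_{x\le n}w_x=|l_n^\circ|^2-|r_n^\circ|^2 .
\label{eq:w}
\end{equation}
Hence $|r_n^\circ|\le|l_n^\circ|$. Also $w_1>0$ unless $\sin\phi=\Delta=0$, and at that point $M_x=\diag(z,\bar z)$. So $l_n^\circ$ never vanishes.

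For $x<x_0$ the true solution is a multiple $\mathcal Au_x^\circ$, with $\mathcal A$ fixed by the right boundary condition $(z,\bar z)u_L=0$. As $|d\omega|=v\,dk$, the band contributes to $P_x$ the amount
\begin{equation}
\int_0^\pi\frac{dk}{2\pi}\,w_x(k)I(k),\qquad
I=v|\mathcal A|^2=v\left|\frac{(z,\bar z)M_L\cdots M_{x_0+1}\sigma}{(z,\bar z)u_L^\circ}\right|^2 .
\label{eq:band}
\end{equation}

We shall see that a left-moving wave loses a fraction $\kappa_+/\gamma_x$ of its intensity in cell $x$, to leading order. This is the usual quantum Zeno rate $2f_+^2/\gamma_x$ divided by the speed $v$. The waves that matter are therefore the minimizers $k_*$ in
\begin{equation}
\gamma_c=\min_{0<k<\pi}\kappa_+(k)=\min_{0<k<\pi}\frac{[t_1+2\cos(k-\phi)]^2}{\sin k}.
\label{eq:gc}
\end{equation}
The minimum exists because $t_1\neq2|\cos\phi|$ makes $\kappa_+$ diverge at both ends. A zero of $f_+$ is a dark wave~\cite{Ma} moving to the left. There are three cases.
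\begin{itemize}
\item[(i)] \emph{Quasi case:} $\sin\phi=0$ and $t_1<2$. Here $\gamma_c=0$, and $f_+=f_-$ has one zero, so the reflected wave is dark too.
\item[(ii)] \emph{Hybrid case:} $\sin\phi<0$ and $t_1<2$, or $\sin\phi>0$ and $t_1<2|\cos\phi|$. Here $\gamma_c=0$, and $f_+$ has one or two zeros, at which $f_-=-2v\sin\phi\ne0$.
\item[(iii)] \emph{Damped case:} all remaining parameters. Here $f_+>0$ on $[0,\pi]$ and $\gamma_c>0$.
\end{itemize}
In cases (ii) and (iii), $\kappa>0$ for all $k$.

Every minimum has positive curvature $c\equiv\kappa_+''(k_*)/2$. In cases (i) and (ii), $c=(4-t_1^2)/\sin k_*$. In case (iii), $c=0$ would force the nonnegative function $F=f_+-\sqrt{\gamma_c\sin k}$ and its first three derivatives to vanish at $k_*$. But
$F+F''=t_1-\frac14\sqrt{\gamma_c}\,(3\sin^{1/2}k-\sin^{-3/2}k)$
is stationary only at $k=\pi/2$. There $F=F'=F''=0$ gives $\sqrt{\gamma_c}=2t_1$, $\cos\phi=0$, and $t_1=2$, which is excluded.

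We need three estimates. Below, $K$ is a compact subinterval of $(0,\pi)$, errors are uniform on $K$, and $m$ is an integer that is large depending on $K$.

The first estimate is a uniform version of the discrete Levinson argument~\cite{Benzaid}. It controls the slowly varying approximation used for eigenstates at $\phi=-\pi/2$ in Ref.~\cite{Lin}. For $x>m$ let $\lambda_x^+$ and $\lambda_x^-$ be the eigenvalues of $M_x$ near $z$ and $\bar z$, and set
\[
\Pi_{m,n}=\prod_{m<x\le n}\lambda^+_x,\qquad \mu_{m,n}=\prod_{m<x\le n}\lambda_x^-/\lambda_x^+ .
\]

\begin{lemma}\label{lem:prod}
For all $x>m$ and $n>m$,
\begin{align}
\ln|\lambda_x^\pm|^2&=\pm\frac{\kappa_\pm}{\gamma_x}\,[1+O(1/\gamma_x)],\label{eq:lam}\\
M_n\cdots M_{m+1}&=\Pi_{m,n}\,[\diag(1,\mu_{m,n})+O(\kappa/\gamma_m)].\label{eq:prod}
\end{align}
\end{lemma}

\begin{proof}
The characteristic equation of $M_x$ is
\[
(\lambda-z)(\lambda-\bar z)=h_xg_+^2z(\lambda-\bar z)-h_xg_-^2\bar z(\lambda-z).
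\]
Since $|z-\bar z|$ is bounded below on $K$, solving for $\lambda-z$ or $\lambda-\bar z$ gives $\lambda_x^\pm=z^{\pm1}\{1\pm h_xg_\pm^2[1+O(h_x)]\}$. This proves Eq.~\eqref{eq:lam}, and it shows that $E_x=\diag(1,\lambda_x^-/\lambda_x^+)$ has norm one.

Write $M_x=\lambda_x^+V_xE_xV_x^{-1}$, where $V_x$ has unit diagonal and depends smoothly on $M_x$. Then $\|V_x-1\|\le C\kappa/\gamma_x$ and $\|V_{x+1}^{-1}V_x-1\|\le C\kappa(\gamma_x^{-1}-\gamma_{x+1}^{-1})$. After $\Pi_{m,n}$ is factored out, the product consists of the contractions $E_x$ separated by matrices close to the identity. Their distances from the identity telescope to at most $C\kappa/\gamma_m$. Replacing all of them by the identity changes the product by at most $e^{C\kappa/\gamma_m}-1$.
\end{proof}

Applying Eq.~\eqref{eq:prod} to the numerator and denominator in Eq.~\eqref{eq:band} gives a Fabry--P\'erot formula,
\begin{equation}
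I=\frac1{|l_m^\circ\Pi_{m,x_0}|^2}\,
\frac{|1+\rho_2+O(1/\gamma_{x_0})|^2}{|1-\rho_1\rho_2+O(\kappa/\gamma_m)|^2},\qquad
\rho_1=\frac{r_m^\circ}{l_m^\circ}\,\mu_{m,x_0},\quad \rho_2=-\bar z^2\mu_{x_0,L}.
\label{eq:FP}
\end{equation}
Here $\rho_1$ and $\rho_2$ are the amplitudes for round trips to the left and right ends. Write $\rho_i=R_ie^{i\theta_i}$ with $\theta_1=\arg\mu_{m,x_0}$ and $\theta_2=\arg\mu_{x_0,L}$. The second estimate averages over these fast phases.

\begin{lemma}\label{lem:avg}
Fix $m$, and let $y=k$ or $y=\sqrt S\,(k-k_*)$ range over a fixed bounded interval on which $k\in K$. Suppose that $R_1$ and $R_2$ converge pointwise in $y$, with $|R_1|$ bounded by a constant less than one. Then, when integrated against any integrable function of $y$,
\begin{equation}
\frac{|1+\rho_2|^2}{|1-\rho_1\rho_2|^2}\longrightarrow\lim\frac{1+|R_2|^2}{1-|R_1R_2|^2}.
\end{equation}
\end{lemma}

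\begin{proof}
The left side has a uniformly geometrically convergent expansion in $e^{i\Theta}$, where $\Theta=j_1\theta_1+j_2\theta_2$ with integers $|j_1-j_2|\le1$. In particular $j_1j_2\ge0$. The term $j_1=j_2=0$ gives the right side.

Each $\arg(\lambda_x^-/\lambda_x^+)$ is a smooth function of $k$ and $1/\gamma_x$ that equals $-2k$ at $1/\gamma_x=0$. For $x>m$ its $k$ derivative thus lies in $[-3,-1]$ and its second derivative in $[-1,1]$. Hence $|\Theta'|\ge n$ and $|\Theta''|\le n$, with $n=|j_1|(x_0-m)+|j_2|(L-x_0)$. For $(j_1,j_2)\ne(0,0)$, integration by parts gives $|\int e^{i\Theta}dk|\le C/n$ on every subinterval. Since $n/\sqrt S\to\infty$, these bounded terms tend weakly to zero in $y$.
\end{proof}

The third estimate handles the band edges, where Lemma~\ref{lem:prod} fails, and the frequencies outside the band.

\begin{lemma}\label{lem:edge}
For every $\Gamma>0$ there are $K$ and $C$ such that, for all $n<x_0$, the frequencies $\omega\notin2\cos K$ contribute at most $Ce^{-\Gamma(S-S_n)}$ to $\sum_{x\le n}P_x$.
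\end{lemma}

\begin{proof}
The Hermitian part of $H$ couples neighboring cells and has norm at most $4+t_1$. For $|\omega|\ge\Omega\equiv2(4+t_1)$, the Neumann series in this part gives $J_n\le C\omega^{-2}4^{-(x_0-n)}$.

If $\sin\phi=0$ and $t_1>2$, we also treat separately a small neighborhood of the frequency where $\Delta=0$, at which $|\omega|=t_1$. There $p_x=q_x$, and Eq.~\eqref{eq:rec} becomes $(\omega-\Delta^2/D_x)q_x-q_{x-1}-q_{x+1}=O(1)\delta_x$ with $q_0=q_{L+1}=0$. The modulus of the diagonal coefficient exceeds a constant larger than 2. A Neumann series again makes $J_n$ exponentially small in $x_0-n$. Both bounds suffice because $1/\gamma_x\to0$.

Consider the remaining frequencies with $2-\varepsilon\le|\omega|\le\Omega$, and put $Y_x=(q_{x+1},p_x)^T$. The first line of Eq.~\eqref{eq:rec} and its mirror image, obtained by eliminating $p_{x-1}$ instead of $q_{x+1}$, give for $x+1<x_0$
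\[
\begin{pmatrix}\tau&2i\sin\phi\\-2i\sin\phi&\bar\tau\end{pmatrix}Y_x=
\begin{pmatrix}D_{x+1}b_{x+1}\\(i\gamma_x+2\Delta e^{i\phi})b_x\end{pmatrix}.
\]
The determinant is $\Delta^2+(\omega^2-4)\sin^2\phi$. Since $t_1\ne2|\cos\phi|$, it is bounded away from zero on these frequencies for small $\varepsilon$. By Eq.~\eqref{eq:J},
\begin{equation}
\|Y_x\|^2\le C_0\gamma_{x+1}(J_{x+1}-J_{x-1}),
\label{eq:Y}
\end{equation}
and the same $C_0$ remains valid when $\varepsilon$ is decreased.

Fix an integer $N\ge48C_0\Gamma$. Iterating Eq.~\eqref{eq:rec} $N$ times gives
\[
2\im(\bar p_xp_{x+N})=U_{N-1}(\omega/2)J_x+O(\|Y_x\|^2/\gamma_x),
\]
where $U_{N-1}$ is the Chebyshev polynomial of the second kind and the error constant depends on $N$. For $|\omega|\ge2$ we have $|U_{N-1}|\ge N$. Decrease $\varepsilon$ so that $|U_{N-1}|\ge N/2$ for $|\omega|\ge2-\varepsilon$. Then $NJ_x\le4(\|Y_x\|^2+\|Y_{x+N}\|^2)$ for $x$ beyond some $n_0$.

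Sum this over $j<x\le j+N$, and use Eq.~\eqref{eq:Y} and the monotonicity of $J$. For $j\ge n_0$ and $j'=j+2N+1<x_0$, we get $N^2J_j\le8C_0\gamma_{j'}(J_{j'}-J_j)$. Increase $n_0$ so that $N^2\le8C_0\gamma_{n_0}$. Then
\[
J_{j'}\ge J_j\exp\frac{N^2}{16C_0\gamma_{j'}}\ge J_j\exp[\Gamma(S_{j'+2N+1}-S_{j'})].
\]
Iterating from $j=\max(n,n_0)$ gives $J_n\le Ce^{-\Gamma(S-S_n)}J_{x_0-1}$. The lemma follows from $\int J_{x_0-1}\,d\omega/2\pi\le1$.
\end{proof}

\section{Edge Bursts under Unbounded Loss}
\label{sec:e}

We can now evaluate the loss at a fixed cell $x$ as the starting point recedes. We begin with rapidly growing loss, such as $\gamma_x=\gamma x^\nu$ with $\nu>1$.

\begin{theorem}\label{thm:sum}
If $\sum_x1/\gamma_x<\infty$, then in all three cases
\begin{equation}
P_x\longrightarrow P_x^\infty=\int_0^\pi\frac{dk}\pi\,\frac{w_x(k)}{\sum_{n\ge1}w_n(k)} .
\end{equation}
In particular $P_1^\infty>0$ and $\sum_xP_x^\infty=1$.
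\end{theorem}

\begin{proof}
Take any $K$ on which $w_1>0$. Since $\|M_x\|\le1+C/\gamma_x$, the amplitudes $l_m^\circ$ are bounded. By Eq.~\eqref{eq:w}, $|r_m^\circ/l_m^\circ|$ then stays below a constant less than one. By Eq.~\eqref{eq:lam}, $|\mu_{x_0,L}|\to1$, while $|\Pi_{m,x_0}|$ and $|\mu_{m,x_0}|$ converge to limits that tend to one as $m\to\infty$.

Apply Lemma~\ref{lem:avg} to Eq.~\eqref{eq:FP} and then let $m\to\infty$. This shows that $I$ tends weakly on $K$ to
\[
\lim_{m\to\infty}\frac2{|l_m^\circ|^2-|r_m^\circ|^2}=\frac2{\sum_nw_n}.
\]
Such intervals exhaust $(0,\pi)$ up to one point, so $\liminf P_x\ge P_x^\infty$ for every $x$. Finally, $\sum_xP_x\le1=\sum_xP_x^\infty$ forces $P_x\to P_x^\infty$.
\end{proof}

Thus the entire loss occurs within a distance of order one from the edge, however far away the walker starts. This holds at zero flux as well. For slower growth, including linear loss, the three cases separate.

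\begin{theorem}\label{thm:main}
Let $\sum_x1/\gamma_x=\infty$, and fix $x$.

(a) In the quasi case, with $|\cos k_*|=t_1/2$ and $c=2\sqrt{4-t_1^2}$,
\begin{equation}
P_x=\frac{\sin^2(k_*x)+o(1)}{\gamma_x\sqrt{\pi c}}\sum_{j\in\mathbb Z}|S+2jS_L|^{-3/2}.
\label{eq:quasi}
\end{equation}

(b) In the hybrid case, and in the damped case if $\sum_x\gamma_x^{-2}<\infty$,
\begin{equation}
P_x=\frac{e^{-\gamma_cS}}{\sqrt{4\pi S}}\left\{\sum_{k_*}\frac{w_x\,T}{\sqrt c}\left[1+e^{-\kappa(S_L-S)}\right]+o(1)\right\}.
\label{eq:hyb}
\end{equation}
Each summand is evaluated at $k_*$, and $T=\lim_{n}e^{\kappa_+S_n}|l_n^\circ|^{-2}$ is finite and positive. In the hybrid case $T=1$, $\kappa=8v\sin^2\phi$, and
\begin{equation}
w_x=\eta_x\prod_{n<x}(1-\eta_n),\qquad
\eta_x=\frac{8v\gamma_x\sin^2\phi}{\gamma_x^2+4v(\gamma_x+v)\sin^2\phi}.
\label{eq:eta}
\end{equation}

(c) In the damped case, $P_x=O(e^{-\gamma_cS/2})$ with no further assumption.
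\end{theorem}

\begin{proof}
Choose $K$ from Lemma~\ref{lem:edge} with $\Gamma>\gamma_c$, and enlarge it to contain every $k_*$ in its interior. All other frequencies are negligible. Near each $k_*$ put $y=\sqrt S\,(k-k_*)$, so that $(\kappa_+-\gamma_c)S\to cy^2$. It suffices to argue along subsequences on which $S_L-S$ and $S_L/S$ converge, possibly to infinity. Since $\sum_{x\le x_0}\gamma_x^{-2}=o(S)$, Eq.~\eqref{eq:lam} gives, for fixed $m$ and uniformly on $K$,
\begin{equation}
\begin{gathered}
\ln|\Pi_{m,x_0}|^2=\kappa_+S\,[1+o(1)],\qquad
\ln|\mu_{m,x_0}|^2=-\kappa S\,[1+o(1)],\\
\ln|\rho_2|^2=-\kappa(S_L-S)[1+o(1)].
\end{gathered}
\label{eq:mod}
\end{equation}

\emph{Hybrid and damped cases.} Here $\kappa$ is bounded below on $K$, so $\rho_1\to0$ uniformly. Equations~\eqref{eq:FP} and \eqref{eq:mod} give $I\le Ce^{-\kappa_+S/2}$, which proves (c). Lemma~\ref{lem:prod} also gives
\begin{equation}
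l_n^\circ=l_m^\circ\Pi_{m,n}[1+O(1/\gamma_m)].
\label{eq:ln}
\end{equation}
Since $m$ can be taken arbitrarily large, Eq.~\eqref{eq:FP} reduces to
\begin{equation}
I=|l_{x_0}^\circ|^{-2}\left[|1+\rho_2|^2+o(1)\right].
\label{eq:I}
\end{equation}

We claim that $e^{\gamma_cS}|l_{x_0}^\circ|^{-2}$ tends to $T(k_*)e^{-cy^2}$ at fixed $y$ and is at most $Ce^{-(\kappa_+-\gamma_c)S/2}$ on $K$. In the hybrid case, $g_+(k_*)=0$ gives $|l_m^\circ(k_*)|=1$ for all $m$. The claim then follows from Eqs.~\eqref{eq:mod} and \eqref{eq:ln}, with $T=1$. In the damped case, Eqs.~\eqref{eq:lam} and \eqref{eq:ln} show that $\ln|l_n^\circ|^2-\kappa_+S_n$ varies by $O(\gamma_m^{-1}+\sum_{x>m}\gamma_x^{-2})$ over $n\ge m$. It therefore converges uniformly to a continuous function $-\ln T$, and the claim follows again.

The bound is an integrable Gaussian in $y$ near each $k_*$ and is exponentially small elsewhere. By Lemma~\ref{lem:avg}, $|1+\rho_2|^2$ may be replaced by $1+e^{-\kappa(k_*)(S_L-S)}$. The Gaussian integral in Eq.~\eqref{eq:band} now gives Eq.~\eqref{eq:hyb}.

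At a hybrid $k_*$, Eq.~\eqref{eq:M} gives $r_x^\circ=(1-h_xg_-^2)\bar zr_{x-1}^\circ$, with $g_-^2=4v\sin^2\phi$ and $\Delta=-v\sin\phi$. Substitution yields $|1-h_xg_-^2|^2=1-\eta_x$. Equation~\eqref{eq:eta} follows from $w_x=|r_{x-1}^\circ|^2-|r_x^\circ|^2$.

\emph{Quasi case.} Now $g_+=g_-$ and $\kappa=2\kappa_+\asymp(k-k_*)^2$ on $K$. At $k_*$ we have $u_x^\circ=(z^x,-\bar z^x)^T$ and $D_x=i\gamma_x$. The first line of Eq.~\eqref{eq:lr} therefore gives
\begin{equation}
w_x\le C\kappa,\qquad Sw_x\longrightarrow\frac{4cy^2\sin^2(k_*x)}{\gamma_x}.
\label{eq:wq}
\end{equation}
Let $\Lambda=\lim S_L/S\in[1,\infty]$. For $y\ne0$, Eq.~\eqref{eq:mod} gives
\[
|l_m^\circ\Pi_{m,x_0}|^{-2}\to e^{-cy^2},\qquad |\rho_1|^2\to e^{-2cy^2},\qquad |\rho_2|^2\to e^{-2c(\Lambda-1)y^2}.
\]
Both error terms in Eq.~\eqref{eq:FP} tend to zero for bounded $y$. By Lemma~\ref{lem:avg}, on each range $\varepsilon\le|y|\le1/\varepsilon$ the function $I$ tends weakly to
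\begin{equation}
e^{-cy^2}\,\frac{1+e^{-2c(\Lambda-1)y^2}}{1-e^{-2c\Lambda y^2}}=\sum_{j\in\mathbb Z}e^{-c|1+2j\Lambda|y^2},
\label{eq:images}
\end{equation}
where only $j=0$ survives if $\Lambda=\infty$. Multiplying Eqs.~\eqref{eq:wq} and \eqref{eq:images} and integrating over $y$ gives Eq.~\eqref{eq:quasi}, provided that small and large $|y|$ are negligible.

To check this, note that for large $x_0$ Eq.~\eqref{eq:mod} gives $1-|\rho_1|\ge1-e^{-\kappa S/4}\ge\frac15\min(1,\kappa S)$. For a sufficiently large fixed $m$, the error in the denominator of Eq.~\eqref{eq:FP} is less than half of this. Hence
\begin{equation}
I\le C\,|\Pi_{m,x_0}|^{-2}\,|1-\rho_1\rho_2|^{-2}.
\label{eq:dom}
\end{equation}
For $|y|\ge1$ this bounds $Sw_xI$ by $Cy^2e^{-y^2/C}$, which is integrable.

For $|y|\le\varepsilon<1$ it gives $Sw_xI\le Cy^2/(y^4+d^2)$, where $d$ is the distance of $\arg(\rho_1\rho_2)$ from $2\pi\mathbb Z$. By the derivative bounds in Lemma~\ref{lem:avg}, this phase is monotone in $y$ with slope of order $1/\ell$, where $\ell=\sqrt S/L\to0$. Split the range into periods of the phase around the zeros $y_j$ of $d$. Each period has length of order $\ell$, and on it $d\asymp|y-y_j|/\ell$. The part with $|y-y_j|<|y_j|/2$ contributes at most
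\[
C\int_{-\infty}^\infty\frac{y_j^2\,dy}{y_j^4+(y-y_j)^2/\ell^2}=C\pi\ell .
\]
On the rest of the period $|y|\le3|y-y_j|$, so the integrand is $O(\ell^2)$. There are $O(1+\varepsilon/\ell)$ periods, so their total is $O(\varepsilon+\ell)$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

Together, the two theorems show that $P_1$ has a positive limit if and only if $\sum_x1/\gamma_x<\infty$.

They also identify what separates the quasi-NHEB from the hybrid NHEB. With flux, the dark wave reflects into a damped wave, which is absorbed near the edge with the profile~\eqref{eq:eta}. Without flux it reflects into another dark wave. Only the neighboring momenta are then absorbed, which costs a factor $1/S$ and produces the broad standing-wave profile $\sin^2(k_*x)/\gamma_x$. The terms $j\ne0$ in Eq.~\eqref{eq:quasi} are echoes from the right end. An analogous change of exponent from $1/2$ to $3/2$ at a norm-preserving boundary, with a similar sum over bounces, was found in Ref.~\cite{Accretion} for a translation-invariant pair of Hatano--Nelson chains.

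\section{Bulk--edge scaling and the critical loss gradient}
\label{sec:s}

A burst is a peak relative to the bulk. Let $P_{\rm bulk}$ be the mean of $P_x$ over $x_0/4<x\le x_0/2$. We say that an edge burst occurs if $P_1/P_{\rm bulk}\to\infty$. The relative height $P_1/\min_{x\le x_0}P_x$ used in Refs.~\cite{Xue,Yuce} is at least as large, so it then diverges too.

\begin{theorem}\label{thm:scal}
Let $\gamma_x=\gamma x^\nu$.

(a) For $\nu=1$, we have $P_{\rm bulk}\asymp1/x_0$ and
\begin{equation}
P_1\asymp\begin{cases}
(\ln x_0)^{-3/2}&\text{quasi case},\\
(\ln x_0)^{-1/2}&\text{hybrid case},\\
x_0^{-\gamma_c/\gamma}(\ln x_0)^{-1/2}&\text{damped case}.
\end{cases}
\label{eq:lin}
\end{equation}
An edge burst occurs if and only if $\gamma>\gamma_c$, with $\gamma_c$ given by Eq.~\eqref{eq:gc}.

(b) For $0<\nu<1$, in the quasi and hybrid cases, $P_{\rm bulk}\asymp x_0^{-\alpha_b}$ and $P_1\asymp x_0^{-\alpha_e}$, where
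\begin{equation}
\alpha_b=\frac{3-\nu}2,\qquad
\alpha_e=\begin{cases}\alpha_b-\nu&\text{quasi case},\\ \alpha_b-1&\text{hybrid case}.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We have $S=\gamma^{-1}\ln x_0+O(1)$ for $\nu=1$ and $S\asymp x_0^{1-\nu}$ for $\nu<1$. The estimates for $P_1$ follow from Theorem~\ref{thm:main}, whose prefactors are positive at $x=1$ by Eq.~\eqref{eq:w} and $\sin k_*\ne0$. For the bulk we use the same subsequences as before. Take $n=\lfloor\xi x_0\rfloor$ with $0<\xi<1$. Equations~\eqref{eq:w} and \eqref{eq:prod} give
\begin{equation}
W_n\equiv\sum_{x\le n}w_x=|\Pi_{m,n}|^2\left[|l_m^\circ|^2-|r_m^\circ\mu_{m,n}|^2+O(\kappa/\gamma_m)\right].
\label{eq:Wn}
\end{equation}

(a) Normalization gives $P_{\rm bulk}\le C/x_0$. For the lower bound, keep only an interval $K$ on which $\kappa_+>0$. Equation~\eqref{eq:I} holds there in all three cases. With Eqs.~\eqref{eq:lam}, \eqref{eq:ln}, and \eqref{eq:Wn} it gives $W_nI=\xi^{\kappa_+/\gamma}|1+\rho_2|^2+o(1)$. By Lemma~\ref{lem:avg}, the total loss in $x_0/4<x\le x_0/2$ is asymptotically at least
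\[
\int_K\frac{dk}{2\pi}\left(2^{-\kappa_+/\gamma}-4^{-\kappa_+/\gamma}\right)>0 .
\]
Hence $P_1/P_{\rm bulk}\asymp x_0P_1$. By Eq.~\eqref{eq:lin}, this diverges for $\gamma>\gamma_c$ and tends to zero for $\gamma\le\gamma_c$.

(b) Now $S_n/S\to s=\xi^{1-\nu}<1$, so Lemma~\ref{lem:edge} again restricts the integral to a compact $K$. At fixed $y$, Eq.~\eqref{eq:Wn} gives $W_n\to2\sinh(csy^2)$ in the quasi case. In the hybrid case it gives $W_n\to e^{csy^2}$, since $m$ is arbitrary. In both cases $W_n\le Ce^{s'\kappa_+S}\min(1,\kappa S)$ for any $s'\in(s,1)$.

Equations~\eqref{eq:mod} and \eqref{eq:dom} hold in both cases. They show that $W_nI$ has a Gaussian bound in the tails, and in the quasi case the same bound near $y=0$ as $Sw_xI$ had above. The proof of Theorem~\ref{thm:main} therefore applies with $W_n$ as the weight. It shows that $\sqrt S\sum_{x\le n}P_x$ tends to a finite limit that increases strictly with $s$. Subtracting the values at $\xi=1/2$ and $\xi=1/4$ gives $P_{\rm bulk}\asymp x_0^{-1}S^{-1/2}$.
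\end{proof}

Part (b) gives the bulk--edge relation of the quasi-NHEB. Its contrast $P_1/P_{\rm bulk}$ grows as the loss rate $\gamma_{x_0}$ at the starting cell. The contrast of the hybrid NHEB grows as the distance $x_0$, as it does for uniform loss~\cite{Xue}.

For linear loss with $L/x_0$ bounded, $S_L/S\to1$, and Eq.~\eqref{eq:quasi} becomes
\begin{equation}
P_x=\frac{(2-2^{-1/2})\,\zeta(3/2)}{\sqrt{2\pi}\,(4-t_1^2)^{1/4}}\;
\frac{\sqrt\gamma\,[\sin^2(k_*x)+o(1)]}{x\,(\ln L)^{3/2}} .
\label{eq:plateau}
\end{equation}
The leading term does not depend on $x_0/L$ and increases with $\gamma$. These are the two trends reported for the quasi-NHEB at $L=150$~\cite{Yang}. Equation~\eqref{eq:plateau} shows, however, that the plateau sinks to zero as the system grows.

For the hybrid NHEB, Ref.~\cite{Yang} found that the edge loss \emph{increases} with $x_0$ at fixed $L$, and does so more slowly at larger $\gamma$. Equation~\eqref{eq:hyb} has the same behavior through its factor $1+(x_0/L)^{\kappa(k_*)/\gamma}$. The second term is the wave that first runs to the right end and then returns as a dark wave.

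The threshold is elementary at $\phi=\pm\pi/2$, where $f_+=t_1\pm2\sin k$:
\begin{equation}
\gamma_c\!\left(\tfrac\pi2\right)=\begin{cases}8t_1,&t_1<2,\\(t_1+2)^2,&t_1>2,\end{cases}
\qquad
\gamma_c\!\left(-\tfrac\pi2\right)=\begin{cases}0,&t_1<2,\\(t_1-2)^2,&t_1>2.\end{cases}
\end{equation}
In the units of Ref.~\cite{Yang} ($t_1=0.4$, $t_2=t_3=0.25$), this gives $\gamma_c=3.2$ at $\phi=\pi/2$. At $\phi=\pi/4$, inserting $k=11\pi/12$ in Eq.~\eqref{eq:gc} gives $0<\gamma_c<0.35$. The gradient $\gamma=1$ used there lies between these two thresholds, consistent with the weak left peak seen at $\pi/4$ and its absence at $\pi/2$. Theorem~\ref{thm:scal} shows that the burst at $\phi=\pi/2$ returns once $\gamma>3.2$. It appears at the left edge, although the skin modes of the uniform ladder lie at the right.

For the strong-$t_1$ example of Ref.~\cite{Yuce} ($t_1=0.7$, intercell hopping $0.25$, $\phi=-\pi/2$), the change seen there between small and large gradients becomes a sharp transition at $\gamma_c=0.16$. The comparisons with published simulations are qualitative, because $S$ grows only logarithmically for linear loss. In our units $S<1.5$ in all linear-loss runs of Ref.~\cite{Yang}.

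Finally, take $\phi=0$ and $t_1>2$. The Hamiltonian is then reciprocal, and no dark wave exists in either direction. Both ingredients of the uniform-loss mechanism are missing, yet a burst occurs for every $\gamma>\gamma_c$. Setting $k=\pi/2$ in Eq.~\eqref{eq:gc} shows that $\gamma>t_1^2$ is sufficient.

\section{Conclusion}
\label{sec:c}

We have determined the large-distance edge loss of the lossy flux ladder for nondecreasing unbounded loss. The relevant measure of distance is the sum $S$ of the inverse loss rates. If this sum converges, all loss condenses at the edge. If it diverges, the quasi-NHEB and the hybrid NHEB decay as $S^{-3/2}$ and $S^{-1/2}$, with explicit amplitudes and profiles. For sublinear power laws they obey different bulk--edge relations. Linear loss is the marginal case: it produces a burst precisely above the gradient $\gamma_c$ of Eq.~\eqref{eq:gc}, whether or not there is a skin effect or a dark wave.

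Our proofs use $t_2=t_3$, which makes the transfer matrix two dimensional, and they exclude the borderline parameters listed in Sec.~\ref{sec:m}. Unequal hoppings, nonmonotonic profiles, and the size of the corrections at finite $x_0$ are not treated here. The threshold $\gamma_c$ and the condensation under superlinear loss could be tested in photonic lattices with graded loss.

\end{document}
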